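\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fbar}{\overline{\mathbb{F}}_p}
\newcommand{\Hom}{\mathrm{Hom}}

\begin{document}

\title{Genera with a unique Hurwitz surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $h(g)$ be the number of Riemann surfaces of genus $g$ with $84(g-1)$ automorphisms. Farb asked how often $h(g)=1$. We prove that the number of such $g\leq X$ is asymptotic to $cX^{1/6}/\sqrt{\log X}$ for a constant $c>0$. The proof recovers the structure of a Hurwitz group from the exponents with which primes divide its Euler characteristic.

The same method shows that the number of genera up to $X$ containing a Hurwitz surface with field of moduli $\Q$ has order $X^{1/6}$, and that the number containing exactly two Hurwitz surfaces has order $X^{1/3}/\log X$.
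\end{abstract}

\maketitle

\section{Introduction}

A compact Riemann surface of genus $g\geq 2$ is a {\it Hurwitz surface} if it has $84(g-1)$ conformal automorphisms, the largest number possible. These surfaces are described by the perfect Fuchsian group
$$\Delta=\langle x,y,z \mid x^2=y^3=z^7=xyz=1\rangle.$$
If $K$ is a proper normal subgroup of finite index in $\Delta$, then $K$ is torsion-free, and the quotient of the hyperbolic plane by $K$ is a Hurwitz surface with automorphism group $G=\Delta/K$. Up to conformal equivalence, every Hurwitz surface arises from exactly one such $K$. We call $G$ a {\it Hurwitz group}, and we keep the names $x,y,z$ for the images of the generators in $G$.

The surface carries an orientably regular map of type $\{3,7\}$, and its Euler characteristic $\chi$ satisfies
\begin{equation}\label{e: order}
|G|=-42\chi=84(g-1).
\end{equation}
Write $h(g)$ for the number of Hurwitz surfaces of genus $g$; this is the number of normal subgroups of $\Delta$ of index $84(g-1)$. The first non-zero values are $h(3)=1$, $h(7)=1$, $h(14)=3$ and $h(17)=2$.

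When $h(g)=1$, the Hurwitz bound singles out a point of the moduli space of genus $g$. In his list of problems on mapping class groups \cite{farb}, Farb asks for the frequency of the genera in which this happens. We answer that question here.

\subsection{Results}

Our main result is an asymptotic formula.

\begin{thm}\label{t: unique}
There is a constant $c>0$ such that, as $X\to\infty$,
$$|\{g\leq X \mid h(g)=1\}|\sim \frac{c\,X^{1/6}}{\sqrt{\log X}}.$$
\end{thm}

In particular the sum of $g^{-s}$ over these genera converges precisely when $s>\frac16$. A positive proportion of them have the form $2b^6+1$, where $b$ is a product of distinct primes congruent to $3$, $5$ or $6$ modulo $7$. The constant $c$ is obtained as a limit, and we do not evaluate it.

A surface which is unique in its genus is isomorphic to all of its Galois conjugates, that is, its field of moduli is $\Q$. This weaker property already accounts for the exponent $\frac16$. (We write $A\asymp B$ when $A\ll B\ll A$ for large $X$.)

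\begin{thm}\label{t: rational}
The number of $g\leq X$ for which some Hurwitz surface of genus $g$ has field of moduli $\Q$ is $\asymp X^{1/6}$.
\end{thm}

One could also read Farb's question with mirror images identified. The answer is then quite different.

\begin{thm}\label{t: two}
The number of $g\leq X$ with $h(g)=2$ is $\asymp X^{1/3}/\log X$. The same is true of the number of $g\leq X$ for which there is exactly one Hurwitz surface up to conformal or anticonformal equivalence.
\end{thm}

Our argument resembles the method of Gill \cite{gill}, who determines the structure of the group of an orientably regular map from the primes dividing $\chi$. His method has two steps. A prime that does not divide $\chi$ has a very restricted Sylow subgroup; and a composition factor of Lie type, through the cyclotomic factors of its order, forces further primes to divide $\chi$.

Gill counts these primes, whereas we keep track of their exponents. The first step has an analogue in Proposition~\ref{p: small}: a prime of exponent at most $6$ either divides the order of a non-abelian composition factor, or is accounted for by the homology of Klein's quartic. The second has an analogue in Lemmas~\ref{l: bounded} and~\ref{l: exceptional}: a composition factor of large characteristic forces a rare divisibility condition on $\chi$. The Galois action connects these results with uniqueness. The three theorems are proved in \S\ref{s: count}, and they depend on the classification of finite simple groups.

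\subsection{The Literature}

Macbeath \cite{mac1} showed that $h(g)>0$ infinitely often by taking homology covers of Klein's quartic, and the abelian covers of that surface which are Hurwitz surfaces were studied by Cohen \cite{cohen}. Conder \cite{conder} determined the Hurwitz groups of order less than a million. Schlage-Puchta and Wolfart \cite{spw} showed that the total number of quasiplatonic surfaces of genus at most $X$ grows faster than any power of $X$.

The closest earlier result is Larsen's theorem \cite{larsen}: the sum of $g^{-s}$ over all $g$ with $h(g)>0$ converges precisely when $s>\frac13$. It gives the upper bound $X^{1/3+o(1)}$ for the quantities in all three theorems, and we know of no better bound in the literature. We follow Larsen in separating the orders of the non-abelian composition factors from the rest of $|G|$. Farb also asks for a formula for $h(g)$ in general; we do not give one.

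The Galois action on Hurwitz surfaces with group $PSL_2(q)$ was determined by Streit \cite{streit}, and Lemma~\ref{l: three} is a version of his argument; see \cite{kuch} for the action on all Hurwitz surfaces. Representations of $\Delta$ of small degree have been analysed in \cite{dtz, tv} by means of Scott's formula \cite{scott} and linear rigidity \cite{sv}. Lemma~\ref{l: modules} uses the same technique, and we include its short proof.

\section{Background on groups}\label{s: background}

Throughout, $G=\Delta/K$ is a Hurwitz group, $T$ is a non-abelian finite simple group and $p$ is a prime. We write $v_p(n)$ for the exponent of $p$ in $n$, and $\nu(G)$ for the product of the orders of the non-abelian composition factors of $G$, counted with multiplicity. A prime not dividing $42$ is {\it split} if it is congruent to $1$, $2$ or $4$ modulo $7$, and {\it inert} otherwise.

\begin{thm}[Macbeath \cite{mac2}]\label{t: macbeath}
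The group $PSL_2(q)$ is a Hurwitz group if and only if $q=7$, or $q=p\equiv\pm1\pmod 7$, or $q=p^3$ with $p\equiv \pm2,\pm3\pmod 7$. There is exactly one normal subgroup $K_0$ of $\Delta$ with $\Delta/K_0\cong PSL_2(7)$.
\end{thm}

We put $L=\Delta/K_0$; the corresponding surface is Klein's quartic, of genus $3$.

Hurwitz surfaces are algebraic curves defined over $\overline{\Q}$, so $\mathrm{Gal}(\overline{\Q}/\Q)$ permutes those of a given genus. Complex conjugation takes a surface to its mirror image. For $k$ prime to $7$, say that $G$ is {\it $k$-stable} if some automorphism of $G$ maps $z$ to $z^k$. The next result is the branch cycle argument \cite[Lemma 2.8]{volklein}, applied to the quotient map from the surface to the sphere.

\begin{prop}\label{p: galois}
Suppose that $\sigma\in\mathrm{Gal}(\overline{\Q}/\Q)$ raises the seventh roots of unity to the power $k$. If the surface belonging to $K$ is isomorphic to its conjugate under $\sigma$, then $\Delta/K$ is $k$-stable.
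\end{prop}

\begin{cor}\label{c: stable}
Let $G$ be the group of a Hurwitz surface of genus $g$.
\begin{enumerate}
\item If the surface has field of moduli $\Q$, and in particular if $h(g)=1$, then $G$ is both $2$-stable and $(-1)$-stable.
\item If $h(g)\leq 2$, then $G$ is $2$-stable.
\end{enumerate}
\end{cor}
\begin{proof}
The first part is immediate. For the second, choose $\sigma$ with $k=3$. Then $\sigma^2$ fixes every Hurwitz surface of genus $g$, and $3^2\equiv 2\pmod 7$.
\end{proof}

For a finite-dimensional $\Delta$-module $W$ write $W^w$ for the fixed space of $w$, and put $f(W)=\dim W^x+\dim W^y+\dim W^z$.

\begin{lem}[Scott \cite{scott}]\label{l: scott}
Over a field of characteristic $p\nmid 42$ we have
$$\dim H^1(\Delta,W)=\dim W-f(W)+\dim W^\Delta+\dim (W^*)^\Delta.$$
In particular $f(W)\leq \dim W+\dim W^\Delta+\dim (W^*)^\Delta$.
\end{lem}
\begin{proof}
Put $d=\dim W$. The cocycles correspond to the triples $(w_1,w_2,w_3)$ in $(x-1)W\times(y-1)W\times(z-1)W$ with $w_1+xw_2+xyw_3=0$. The product has dimension $3d-f(W)$. The values of $w_1+xw_2+xyw_3$ fill out $[W,\Delta]$, which has dimension $d-\dim(W^*)^\Delta$. The coboundaries have dimension $d-\dim W^\Delta$.
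\end{proof}

Call $T$ {\it special} if it is $PSL_2(p)$ or $PSL_2(p^2)$ for some $p>7$. We need three consequences of the classification and the order formulae \cite{gls3}.

\begin{lem}\label{l: simple}
\begin{enumerate}
\item The sum of $|T|^{-s}$ over the groups $T$ that are not special converges for $s>\frac18$.
\item Fix $D\geq 2$. Apart from groups of Lie type in characteristic greater than $D$, there are only finitely many $T$ with $p^{v_p(|T|)}\leq D^6$ for every $p\leq D$.
\item If $T$ is of Lie type in characteristic $p\geq5$, then $p(p^2-1)/2$ divides $|T|$.
\end{enumerate}
\end{lem}
\begin{proof}
For (1), note that $|PSL_2(p^j)|\geq p^{3j}/3$, and that only $j\geq3$ contributes infinitely many terms. The orders of the alternating, Suzuki and Ree groups grow at least exponentially. Any other group of Lie type of rank $r$ over a field of order $q$ has order $\gg q^d/r$, where $d\geq\max\{8,r^2\}$ is the dimension of the algebraic group.

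For (2), the degree of an alternating group is bounded by its $2$-part, and the rank and field of a group of Lie type are bounded by the order of its unipotent Sylow subgroup. For (3), $T$ has a section $PSL_2(p)$.
\end{proof}

We finish with some estimates. For $Z\geq1$ put $\Phi(Z)=Z/\sqrt{\log 2Z}$ and $\Psi(Z)=Z/\log 2Z$. The following is a case of Wirsing's theorem \cite{wirsing}, combined with Mertens' theorem for arithmetic progressions.

\begin{lem}\label{l: wirsing}
There is a constant $C>0$ such that, for each fixed $D\geq1$, the number of square-free $b\leq Z$ whose prime factors are all inert and greater than $D$ is asymptotic to
$$C\,\Phi(Z)\prod_{p\leq D,\ p\text{ inert}}\Big(1+\frac1p\Big)^{-1}.$$
\end{lem}

For $1\leq u\leq Z$ we have $\log 2Z\ll\log(2Z/u)\log 2u$, and so
\begin{equation}\label{e: scale}
\Phi(Z/u)\ll\frac{\log 2u}{u}\,\Phi(Z),\qquad \Psi(Z/u)\ll\frac{\log 2u}{u}\,\Psi(Z).
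\end{equation}
Write $P(a)$ for the product of the primes up to $a$. For $a\geq2$, Mertens' estimates give
\begin{equation}\label{e: mertens}
\sum_{u\mid P(a)}\frac{\log 2u}{u}\leq\prod_{p\leq a}\Big(1+\frac1p\Big)\cdot\Big(1+\sum_{p\leq a}\frac{\log p}{p}\Big)\ll(\log a)^2.
\end{equation}

\section{Bounding the exponents}\label{s: exponents}

In this section we find out what it means for a prime to divide $\chi$ to a low power. By (\ref{e: order}), a prime not dividing $42$ has the same exponent in $\chi$ and in $|G|$.

For $p\nmid 42$ the group $L$ has two irreducible modules $V$ and $V^*$ of dimension $3$ over $\Fbar$, and we regard them as $\Delta$-modules. On both of them $x$ has eigenvalues $1,-1,-1$, and $y$ has three distinct eigenvalues. For a suitable primitive seventh root of unity $\zeta$, the eigenvalues of $z$ are $\zeta,\zeta^2,\zeta^4$ on $V$, and their inverses on $V^*$. By Lemma~\ref{l: scott}, both $H^1(\Delta,V)$ and $H^1(\Delta,V^*)$ have dimension $1$.

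\begin{lem}\label{l: modules}
Suppose that $p\nmid42$, and let $W$ be an irreducible $\Fbar\Delta$-module of dimension $d\leq6$. If $H^1(\Delta,W)\neq0$, then $W$ is isomorphic to $V$ or $V^*$.
\end{lem}
\begin{proof}
Since $\Delta$ is perfect, $d>1$ and every element has determinant $1$. Lemma~\ref{l: scott} gives $f(W)\leq d-1$. The element $x$ is not scalar, as it normally generates $\Delta$. Its $(-1)$-eigenspace has even dimension, so $d\geq3$.

For $w\in\{x,y,z\}$, let $c(w)$ be the sum of the squares of the multiplicities of the eigenvalues of $w$. Lemma~\ref{l: scott}, applied to $\Hom(W,W)$, gives $c(x)+c(y)+c(z)\leq d^2+2$. On the other hand we have these lower bounds.
\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
$d$ & $c(x)\geq$ & $c(y)\geq$ & $c(z)\geq$\\
\hline
$3$ & $5$ & $3$ & $3$\\
$4$ & $8$ & $6$ & $4$\\
$5$ & $13$ & $9$ & $5$\\
$6$ & $20$ & $12$ & $6$\\
\hline
\end{tabular}
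\end{center}
In each row the bounds add up to $d^2+2$, so all of them are attained. Thus the eigenvalues of $z$ are distinct, and the multiplicities of the cube roots of unity as eigenvalues of $y$ differ by at most $1$. Since $\det y=1$, the two primitive cube roots have equal multiplicity. Hence $\dim W^y=1,2,1,2$ for $d=3,4,5,6$ respectively.

If $d=4$, then $\dim W^x=2$ and $f(W)\geq4$, a contradiction. If $d=5$, then $\dim W^x=3$. The two seventh roots of unity that are not eigenvalues of $z$ have product $1$, so neither is equal to $1$. Hence $f(W)=5$, again a contradiction.

If $d=3$, then $\dim W^x=1$ and so $W^z=0$. Three distinct primitive seventh roots with product $1$ are either $\zeta,\zeta^2,\zeta^4$ or their inverses. If $d=6$, then $f(W)\leq5$ forces $\dim W^x=2$, and $\det z=1$ forces the eigenvalues of $z$ to be the six primitive seventh roots.

It follows that $x,y,z$ have the same eigenvalues on $W$ as on a module $U$ equal to $V$, $V^*$ or $V\oplus V^*$. Then $f(\Hom(U,W))=d^2+2$. By Lemma~\ref{l: scott} there is a non-zero $\Delta$-homomorphism between $U$ and $W$, in one direction or the other. As $W$ is irreducible and the dimensions agree, it is an isomorphism. In particular $U\neq V\oplus V^*$.
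\end{proof}

\subsection{The homology of Klein's quartic}

Put $\Lambda=K_0/K_0'\cong\Z^6$. This is an $L$-module, and its submodules correspond to the normal subgroups of $\Delta$ between $K_0'$ and $K_0$. For $b\geq1$ let $K_0(b)$ be the subgroup corresponding to $b\Lambda$. It has index $168b^6$ in $\Delta$, and its surface has genus $2b^6+1$.

\begin{lem}\label{l: klein}
If $p$ is inert, then $\Lambda/p\Lambda$ is irreducible. If $p$ is split, then $\Lambda/p\Lambda$ is the sum of two non-isomorphic irreducible modules of dimension $3$, and $\Lambda$ has at least $j+1$ submodules of index $p^{3j}$ for every $j\geq1$.
\end{lem}
\begin{proof}
Since $p\nmid|L|$, restriction gives $H^1(\Delta,W)\cong\Hom_L(\Lambda,W)$ for every $\Fbar L$-module $W$. Hence $\Lambda\otimes\Fbar\cong V\oplus V^*$. The eigenvalues of $z$ show that the Frobenius automorphism swaps $V$ and $V^*$ when $p$ is inert, and fixes each when $p$ is split. In the split case the two central idempotents lift to $\Z_pL$, so $\Lambda\otimes\Z_p=\Lambda_1\oplus\Lambda_2$ with summands of rank $3$. The submodules $p^i\Lambda_1\oplus p^{j-i}\Lambda_2$, for $0\leq i\leq j$, have index $p^{3j}$.
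\end{proof}

\begin{prop}\label{p: small}
Suppose that $p\nmid42\,\nu(G)$ and $1\leq v_p(|G|)\leq6$. Then $K\leq K_1<K_0$, where $K_1$ corresponds to a maximal submodule of $\Lambda$ containing $p\Lambda$. In particular $v_p(|G|)\geq3$. If $p$ is inert, or if $G$ is $(-1)$-stable, then $K\leq K_0(p)$ and $v_p(|G|)=6$.
\end{prop}
\begin{proof}
In a chief series of $G$, let $M$ be the uppermost factor of order divisible by $p$. It is an irreducible $\mathbb{F}_p\Delta$-module of dimension at most $6$. By the Schur--Zassenhaus theorem, $G$ has a quotient $M\rtimes Q$ with $p\nmid|Q|$. The first coordinate of the epimorphism $\Delta\to M\rtimes Q$ is a cocycle $\delta:\Delta\to M$. It is not a coboundary, since the image does not lie in a complement to $M$.

Now $M\otimes\Fbar$ is a sum of Galois conjugate irreducible modules, and Lemma~\ref{l: modules} shows that one of them is $V$ or $V^*$. So the kernel of the action of $\Delta$ on $M$ is $K_0$. This subgroup contains the kernel of $\Delta\to Q$, which $\delta$ maps onto $M$. Thus $\delta$ restricts to a $\Delta$-equivariant epimorphism $K_0\to M$, and we take $K_1$ to be its kernel. If $p$ is inert, then $K_1=K_0(p)$ by Lemma~\ref{l: klein}.

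Suppose that $p$ is split and that $\alpha$ is an automorphism of $G$ inverting $z$. Let $K_2$ be the kernel of the composite $\Delta\to G\xrightarrow{\alpha}G\to\Delta/K_1$. Then $\Delta/K_2\cong\Delta/K_1$. By the uniqueness of $K_0$ we have $K_2<K_0$, and $K_0/K_2$ is elementary abelian of order $p^3$. The eigenvalues of $z$ on $K_0/K_2$ are the inverses of those on $K_0/K_1$. Hence $K_2\neq K_1$, and $K\leq K_1\cap K_2=K_0(p)$.
\end{proof}

The next lemma allows us to alter the contribution of the large primes without disturbing the rest of the group. For a set $\pi$ of primes not dividing $42$, a {\it $\pi$-pair} is a pair $(K^*,J)$ of normal subgroups of finite index in $\Delta$, both contained in $K_0$, such that $K_0/K^*$ is a $\pi'$-group and $K_0/J$ is an abelian $\pi$-group.

\begin{lem}\label{l: splitting}
If $(K^*,J)$ is a $\pi$-pair, then $K^*\cap J$ has index $|\Delta:K^*|\cdot|K_0:J|$ in $\Delta$, and it determines the pair. Conversely, if $K\leq K_0$ and every prime in $\pi$ exceeds $|(K_0/K)'|$, then $K=K^*\cap J$ for a $\pi$-pair $(K^*,J)$.
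\end{lem}
\begin{proof}
The group $K_0/(K^*\cap J)$ is the direct product of its Hall subgroups $K^*/(K^*\cap J)$ and $J/(K^*\cap J)$, and the first assertion follows.

For the converse put $H=K_0/K$, and let $P$ be a Sylow $p$-subgroup of $H$ with $p\in\pi$. The orbits of $P$ on $H'$ have length less than $p$, so $P$ centralizes $H'$. Thus $H'P=H'\times P$. This subgroup is normal in $H$, and hence so is $P$. Now $[P,H]\leq P\cap H'=1$. Therefore $H$ is the direct product of an abelian $\pi$-group and a $\pi'$-group. These factors are characteristic, and their preimages are $K^*$ and $J$.
\end{proof}

\subsection{Applications to simple groups}

We turn to the primes that divide $\nu(G)$.

\begin{lem}\label{l: three}
If $G$ is $2$-stable, then every special composition factor of $G$ has multiplicity at least $3$.
\end{lem}
\begin{proof}
Let $T$ be special and let $T^k$ be a chief factor of $G$. We may assume that $k\leq2$. A perfect group cannot act transitively on two points, so $k=1$. As $\mathrm{Out}(T)$ is solvable, $G$ induces only inner automorphisms on this factor. Thus there is an epimorphism $\rho:G\to T$, and Theorem~\ref{t: macbeath} gives $T=PSL_2(p)$.

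Let $\tau(\rho)$ be the square of the trace of $\rho(z)$. Since $\mathrm{Aut}(T)=PGL_2(p)$, this depends only on the kernel of $\rho$. We have $\tau(\rho)=\eta+\eta^{-1}+2$ for some primitive seventh root of unity $\eta\in\Fbar$. If $\alpha$ is an automorphism of $G$ with $\alpha(z)=z^2$, then passing from $\rho$ to $\rho\alpha$ replaces $\eta$ by $\eta^2$. So $\tau(\rho)$, $\tau(\rho\alpha)$ and $\tau(\rho\alpha^2)$ are distinct. The three kernels are therefore distinct, and $G$ maps onto $T^3$.
\end{proof}

For $t\in\{4,7\}$, let $a_t(G)$ be the product of the prime powers $p^{v_p(|G|)}$ over those $p$ for which $p\mid42\,\nu(G)$ or $v_p(|G|)\geq t$. Note that $a_t(G)$ is a multiple of $42$. Let $\mathcal{A}_t$ be the set of values of $a_t(G)$ as $G$ ranges over the $2$-stable Hurwitz groups.

\begin{prop}\label{p: thin}
The series $\sum_{a\in\mathcal{A}_t}a^{-s}$ converges for $s>1/t$.
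\end{prop}
\begin{proof}
Let $\mathcal{N}$ be the multiplicative monoid generated by the numbers $|T|$ with $T$ not special, and the numbers $|T|^3,|T|^4,|T|^5$ with $T$ special. By Lemma~\ref{l: simple}(1), the sum of the $(-s)$th powers of these generators converges for $s>\frac18$. Hence so does $\sum_{\nu\in\mathcal{N}}\nu^{-s}$.

By Lemma~\ref{l: three}, each $a\in\mathcal{A}_t$ can be written as $\nu uw$, where $\nu\in\mathcal{N}$, all prime factors of $u$ divide $42\nu$, and all primes dividing $w$ have exponent at least $t$. The sum of $w^{-s}$ over such $w$ converges for $s>1/t$. For fixed $\nu$ and any $\varepsilon>0$,
$$\sum_u u^{-s}=\prod_{p\mid42\nu}(1-p^{-s})^{-1}\ll_{s,\varepsilon}\nu^\varepsilon.$$
Choose $\varepsilon$ so that $s-\varepsilon>\frac18$, and sum over $\nu$.
\end{proof}

To prove that a surface is unique we must also control Hurwitz groups which have no stability property. The next lemma does this using the order alone.

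\begin{lem}\label{l: bounded}
Let $a$ be a multiple of $42$ and let $D\geq a$. There is a number $D_0=D_0(a,D)\geq D$ with the following property. Suppose that $|G|=am$, where $m$ is prime to $a$ and is not divisible by the seventh power of a prime. Suppose also that no prime $p>D$ dividing $m$ satisfies $\frac{p^2-1}{2}\mid am$. Then $\nu(G)\leq D_0$.
\end{lem}
\begin{proof}
Let $T$ be a non-abelian composition factor of $G$. By Lemma~\ref{l: simple}(3) and our hypothesis, $T$ is not of Lie type in characteristic greater than $D$. For $p\leq D$ the $p$-part of $|G|$ is at most $\max\{a,p^6\}\leq D^6$. So Lemma~\ref{l: simple}(2) leaves finitely many possibilities for $T$. Each has even order and $m$ is odd, so $G$ has at most $\log_2a$ such factors.
\end{proof}

\section{Counting genera}\label{s: count}

We begin by translating the results of \S\ref{s: exponents} into statements about the factorization of $84(g-1)$.

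\begin{prop}\label{p: shape}
Let $G$ be the group of a Hurwitz surface of genus $g$.
\begin{enumerate}
\item Suppose that $G$ is $(-1)$-stable, and put $a=a_7(G)$. Then $|G|=ab^6$, where $b$ is square-free and prime to $a$. If $h(g)=1$, then every prime factor of $b$ that exceeds $a$ is inert.
\item Put $a=a_4(G)$. Then $|G|=ae^3$, where $e$ is a product of distinct split primes not dividing $a$. If $h(g)\leq2$, then at most one prime factor of $e$ exceeds $a$.
\end{enumerate}
\end{prop}
\begin{proof}
Both factorizations follow from Proposition~\ref{p: small}. That result also shows that, if $b>1$, then $K\leq K_0$ and the abelianization of $K_0/K$ has order divisible by $b^6$. Hence $|(K_0/K)'|\leq a$. Suppose that a split prime $p>a$ divides $b$. Lemma~\ref{l: splitting} gives $K=K^*\cap J$ for a $\{p\}$-pair with $|K_0:J|=p^6$. By Lemma~\ref{l: klein} there are at least three choices for a subgroup $J$ of this index, and they give distinct normal subgroups of index $|G|$. So $h(g)\geq3$.

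In the same way, if $e>1$ then $K\leq K_0$ and $|(K_0/K)'|\leq a$. If two primes $p,p'>a$ divide $e$, apply Lemma~\ref{l: splitting} with $\pi=\{p,p'\}$. There are at least four choices for $J$ of index $(pp')^3$, so $h(g)\geq4$.
\end{proof}

\begin{cor}\label{c: upper}
The number of $g\leq X$ containing a Hurwitz surface with field of moduli $\Q$ is $O(X^{1/6})$. The number of $g\leq X$ with $h(g)\in\{1,2\}$ is $O(X^{1/3}/\log X)$.
\end{cor}
\begin{proof}
Put $N=84X$. By Corollary~\ref{c: stable} and Proposition~\ref{p: shape}(1), the first number is at most $\sum_{a\in\mathcal{A}_7}(N/a)^{1/6}$. This is $O(X^{1/6})$ by Proposition~\ref{p: thin}.

In the second case $84(g-1)=ae^3$, where $a\in\mathcal{A}_4$ and $e$ is a divisor of $P(a)$, possibly multiplied by one prime. There are $O(\Psi(Z))$ integers up to $Z$ which are prime or equal to $1$. By (\ref{e: scale}) and (\ref{e: mertens}), the number of possible $g$ is therefore
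$$\ll\Psi(N^{1/3})\sum_{a\in\mathcal{A}_4}\frac{(\log a)^3}{a^{1/3}},$$
and the series converges by Proposition~\ref{p: thin}.
\end{proof}

\subsection{The asymptotic formula}

For a multiple $a$ of $42$, let $\mathcal{B}_a$ be the set of square-free integers $b$, prime to $a$, whose prime factors exceeding $a$ are all inert. For any set $\mathcal{S}$ of positive integers write $\mathcal{S}(Z)$ for the number of its elements up to $Z$. Lemma~\ref{l: wirsing}, (\ref{e: scale}) and (\ref{e: mertens}) give
\begin{equation}\label{e: B}
\mathcal{B}_a(Z)\ll(\log a)^2\,\Phi(Z),
\end{equation}
uniformly in $a$ and $Z\geq1$. For $D\geq a$, call $b\in\mathcal{B}_a$ {\it $D$-exceptional} if it has a prime factor $p>D$ such that $\frac{p^2-1}{2}$ divides $ab^6$.

\begin{lem}\label{l: exceptional}
The number of $D$-exceptional elements of $\mathcal{B}_a$ up to $Z$ is $O_a(D^{-1/4}\Phi(Z))$.
\end{lem}
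\begin{proof}
Let $b$ be $D$-exceptional on account of the prime $p$. Let $r_p$ be the product of the primes that divide $p^2-1$ but not $a$. Then $b$ is a multiple of $\beta_p=pr_p$. Moreover $\frac{p^2-1}{2}$ divides $ar_p^6$, so $\beta_p\gg_a p^{4/3}$.

The set $\mathcal{B}_a$ is closed under taking divisors. By (\ref{e: B}) and (\ref{e: scale}), the number of multiples of $\beta_p$ in $\mathcal{B}_a$ up to $Z$ is
$$\ll_a\frac{\log2\beta_p}{\beta_p}\,\Phi(Z)\ll_a p^{-5/4}\,\Phi(Z).$$
Now sum over the relevant primes $p>D$.
\end{proof}

For $a\in\mathcal{A}_7$, let $\mathcal{U}_a$ be the set of $b$ such that $\Delta$ has exactly one normal subgroup $K$ of index $ab^6$, and this subgroup satisfies $a_7(\Delta/K)=a$. By Corollary~\ref{c: stable} and Proposition~\ref{p: shape}(1) we have $\mathcal{U}_a\subseteq\mathcal{B}_a$. The same results show that the genera with $h(g)=1$ correspond bijectively to the pairs $(a,b)$ with $a\in\mathcal{A}_7$ and $b\in\mathcal{U}_a$, by way of $84(g-1)=ab^6$.

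\begin{prop}\label{p: limit}
For each $a\in\mathcal{A}_7$, the ratio $\mathcal{U}_a(Z)/\Phi(Z)$ tends to a limit $c_a$ as $Z\to\infty$.
\end{prop}
\begin{proof}
Fix $D\geq a$. Let $D_0$ be given by Lemma~\ref{l: bounded}, and put $D_1=aP(D_0)^6$. Write each $b\in\mathcal{B}_a$ as $b_0b_1$, where $b_0$ is the product of the prime factors of $b$ that are at most $D_1$. There are finitely many possibilities for $b_0$. We claim that, if $b$ is not $D$-exceptional and $b_1>1$, then whether $b$ lies in $\mathcal{U}_a$ depends only on $b_0$.

Take such a $b$, and let $K$ be any normal subgroup of $\Delta$ of index $ab^6$. Lemma~\ref{l: bounded} gives $\nu(\Delta/K)\leq D_0$. Let $b^*$ be the product of the prime factors of $b$ that exceed $D_0$; it is a multiple of $b_1$. These primes are inert, so Proposition~\ref{p: small} gives $K\leq K_0(b^*)$. Consequently
$$|(K_0/K)'|\leq|K_0(b^*):K|\leq a(b/b^*)^6\leq D_1.$$
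We can therefore apply Lemma~\ref{l: splitting} to the set of primes dividing $b_1$. It gives $K=K^*\cap K_0(b_1)$, where $K^*\leq K_0$ is a normal subgroup of $\Delta$ of index $ab_0^6$.

By the same lemma, every such $K^*$ arises from exactly one $K$. The groups $\Delta/K$ and $\Delta/K^*$ have the same non-abelian composition factors, and the primes dividing $b_1$ have exponent $6$ in $|\Delta/K|$. Thus $a_7(\Delta/K)=a_7(\Delta/K^*)$. So $b\in\mathcal{U}_a$ if and only if there is exactly one normal subgroup $K^*\leq K_0$ of $\Delta$ of index $ab_0^6$, and it satisfies $a_7(\Delta/K^*)=a$. This proves the claim.

Let $\mathcal{S}$ be the set of all $b\in\mathcal{B}_a$ for which $b_0$ satisfies the last condition. By Lemma~\ref{l: wirsing}, applied to each $b_0$ in turn, $\mathcal{S}(Z)/\Phi(Z)$ tends to a limit. The sets $\mathcal{S}$ and $\mathcal{U}_a$ differ only in $D$-exceptional elements and finitely many others. By Lemma~\ref{l: exceptional}, the upper and lower limits of $\mathcal{U}_a(Z)/\Phi(Z)$ differ by $O_a(D^{-1/4})$. Let $D\to\infty$.
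\end{proof}

\begin{cor}\label{c: asymptotic}
The quantity $|\{g\leq X\mid h(g)=1\}|\cdot X^{-1/6}\sqrt{\log X}$ tends to a finite limit $c\geq0$.
\end{cor}
\begin{proof}
Put $N=84(X-1)$. The number of genera in question is
$$\sum_{a\in\mathcal{A}_7}\mathcal{U}_a\big((N/a)^{1/6}\big).$$
Divide by $\Phi(N^{1/6})$. By Proposition~\ref{p: limit}, the term indexed by $a$ then tends to $c_aa^{-1/6}$. By (\ref{e: B}) and (\ref{e: scale}) it is $O(a^{-1/6}(\log a)^3)$, uniformly in $N$. These bounds are summable by Proposition~\ref{p: thin}. Dominated convergence gives the result, with $c=84^{1/6}\sqrt6\,\sum_a c_aa^{-1/6}$.
\end{proof}

\subsection{Two infinite families}

It remains to supply the lower bounds. Let $D_*=D_0(168,168)$ be the constant from Lemma~\ref{l: bounded}.

\begin{prop}\label{p: families}
\begin{enumerate}
\item Let $b>1$ be a product of distinct inert primes greater than $D_*$, and suppose that no prime $p$ dividing $b$ satisfies $\frac{p^2-1}{2}\mid168b^6$. Then $h(2b^6+1)=1$.
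\item Let $p>D_*$ be a split prime. Then $h(2p^3+1)=2$, and the two surfaces are mirror images of each other.
\end{enumerate}
\end{prop}
\begin{proof}
For (1), let $K$ be a normal subgroup of index $168b^6$. Lemma~\ref{l: bounded} gives $\nu(\Delta/K)\leq D_*$, so Proposition~\ref{p: small} applies to every prime factor of $b$. Hence $K\leq K_0(b)$. The indices agree, so $K=K_0(b)$.

For (2), note that $\frac{p^2-1}{2}$ does not divide $168p^3$, since $p>168$. So Lemma~\ref{l: bounded} and Proposition~\ref{p: small} apply to any normal subgroup of index $168p^3$. They show that it corresponds to a maximal submodule of $\Lambda$ containing $p\Lambda$, and by Lemma~\ref{l: klein} there are exactly two of these. By the last sentence of Proposition~\ref{p: small}, neither quotient is $(-1)$-stable. Proposition~\ref{p: galois} now shows that complex conjugation interchanges the two surfaces.
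\end{proof}

In particular $h(2p^6+1)=1$ for every sufficiently large prime $p\equiv3,5,6\pmod7$.

\begin{proof}[Proof of Theorem~\ref{t: unique}]
By Corollary~\ref{c: asymptotic} we need only show that $c>0$. Let $D\geq D_*$, and consider the square-free integers $b\leq Z$ whose prime factors are all inert and greater than $D$. They lie in $\mathcal{B}_{168}$. By Lemma~\ref{l: wirsing}, for large $Z$ there are at least $C'\Phi(Z)/\log D$ of them, where $C'>0$ is absolute. By Lemma~\ref{l: exceptional}, only $O(D^{-1/4}\Phi(Z))$ are $D$-exceptional.

Fix $D$ so large that $\gg\Phi(Z)$ of these integers are not $D$-exceptional. Proposition~\ref{p: families}(1) applies to each of them other than $1$. Taking $Z=((X-1)/2)^{1/6}$ gives $c>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t: rational}]
The upper bound is in Corollary~\ref{c: upper}. For the lower bound, the surface belonging to $K_0(b)$ is the maximal unramified abelian cover of Klein's quartic of exponent dividing $b$. The quartic is defined over $\Q$, so this cover is isomorphic to each of its Galois conjugates. Its genus is $2b^6+1$, and $b\geq1$ is arbitrary.
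\end{proof}

\begin{proof}[Proof of Theorem~\ref{t: two}]
Both sets of genera lie in $\{g\mid h(g)\in\{1,2\}\}$, so Corollary~\ref{c: upper} gives the upper bounds. By Proposition~\ref{p: families}(2), both contain $2p^3+1$ for every large split prime $p$. The prime number theorem for arithmetic progressions gives the lower bounds.
\end{proof}

\end{document}
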